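\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\title[Normalized solutions beyond the Sobolev exponent]{Normalized solutions of nonlinear magnetic Schr\"odinger equations beyond the Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the focusing nonlinear Schr\"odinger equation on $\R^3$, with trapping and magnetic potentials of at most harmonic growth, has infinitely many bounded solutions of every prescribed mass, for every power $p>2$. This includes the whole Sobolev-supercritical range, and no symmetry, smallness or genericity is assumed. For more regular potentials, the result holds up to dimension seven and, in dimension three, for nonlinearities of arbitrarily fast growth. By contrast, for $p>6$ the radial solutions in the isotropic harmonic trap on $\R^3$ have bounded mass.
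\end{abstract}

\maketitle
\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

In this paper we look for pairs $(u,\lambda)$ satisfying
\begin{equation}\label{eq}
\Big(\frac1i\nabla-A(x)\Big)^2u+V(x)u-\lambda u=g(|u|^2)u\quad\text{in }\R^N,\qquad \int_{\R^N}|u|^2\,dx=\mu,
\end{equation}
where $N\ge3$, the mass $\mu>0$ is given, and $V$ is a trapping potential. The model nonlinearity is $g(|u|^2)u=|u|^{p-2}u$. Solutions of \eqref{eq} describe stationary states of a trapped attractive condensate with a given number of particles. We are mainly interested in $p>2^*=2N/(N-2)$, where the energy is not even finite on the natural function space.

\subsection{Normalized solutions of confined problems}

For mass-supercritical powers, $p>2+4/N$, existence on general bounded domains and compact metric graphs was for a long time known only for small masses; see \cite{NTV,PV,CJS}. Pierotti and Verzini \cite{PV} showed that, for $p<2^*$, a bound on the Morse index implies a bound on the mass. Large masses thus require highly excited states.

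The restriction on the mass has recently been removed. Galant and Weth \cite{GW} found infinitely many solutions of every mass on compact metric graphs, using large spectral gaps. Soave \cite{So} did so in a ball for $p<2^*$, by shooting. Wang and Chang \cite{WC} then treated all bounded Lipschitz domains for $2+4/N\le p\le2^*$, by combining an energy bound with a lower bound on the Morse index.

Much less is known for $p>2^*$. Soave \cite[Remark 1.2(i)]{So} asked whether every mass is attained in the ball in this range. Wang and Yin \cite{WY} proved that the answer is negative for radial solutions. For the harmonic trap, the supercritical theory concerns radial solutions and relies on ODE methods; see \cite{BFPS,PWW} and the references there. We know of no earlier result that gives solutions of every mass for a Sobolev-supercritical focusing equation without symmetry.

\subsection{Nonlinear magnetic Schr\"odinger equations}

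Our starting point is the work of d'Avenia, He and Ji \cite{DHJ} on the analogue of \eqref{eq} on metric graphs, with $A\in L^2_{\rm loc}$ and $V\in L^1_{\rm loc}$. They show that, for every $p>2$, $k$ distinct eigenvalues below the essential spectrum produce $k$ normalized solutions of small mass. For trapping potentials and $p<6$, they obtain infinitely many solutions of every mass. All powers are admissible there because functions of finite energy on a graph are bounded. We show that, if the spectrum is dense enough, linear bound states produce nonlinear ones for all masses and all powers, even when this embedding fails.

\subsubsection{The functional setting}

Put $\nabla_A=\nabla-iA$. For $s>0$ we consider the following assumption.
\begin{itemize}
\item[(T$_s$)] $A\in L^2_{\rm loc}(\R^N,\R^N)$, $V\in L^1_{\rm loc}(\R^N)$, $V\ge1$, $V(x)\to+\infty$ as $|x|\to\infty$, and
\[
\int_{|x|<R}(V+|A|^2)\,dx\le CR^{N+s}\quad\text{for all }R\ge1.
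\]
\end{itemize}
Let $H$ be the self-adjoint operator associated with the closed form
\[
Q(u)=\int_{\R^N}|\nabla_Au|^2+V|u|^2\,dx,\qquad u\in H^1_A:=\{u\in L^2(\R^N,\C):\nabla_Au,\ V^{1/2}u\in L^2\}.
\]
It has compact resolvent (Lemma \ref{lemH}). We write $\lambda_1\le\lambda_2\le\dots$ for its eigenvalues, repeated according to multiplicity, and $\varphi_1,\varphi_2,\dots$ for corresponding orthonormal eigenfunctions. A \emph{solution of mass $\mu$} is a pair $(u,\lambda)$ with $\lambda\in\R$ and
\begin{equation}\label{eqabs}
u\in\operatorname{dom}(H)\cap L^\infty,\qquad Hu-\lambda u=g(|u|^2)u,\qquad\|u\|_2^2=\mu.
\end{equation}

Some of our results use more regularity. For $s\ge2$, and with $B_{kl}=\partial_kA_l-\partial_lA_k$, it reads as follows.
\begin{itemize}
\item[(R$_s$)] $A\in C^1$ and $V=V_0+V_1$, where $V_1\in L^\infty$, $V_0\ge1$ is locally Lipschitz, and
\[
|\nabla V_0|\le CV_0^{1-1/s},\qquad |B|\le CV_0^{1/2-1/s}.
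\]
\end{itemize}
For example, (T$_2$) and (R$_2$) hold for any anisotropic harmonic trap plus any bounded potential, in any constant magnetic field, after adding a constant to $V$.

We treat two classes of nonlinearities.
\begin{itemize}
\item[(g$_p$)] $g(\rho)=\rho^{(p-2)/2}$ with $p>2$. In this case we set $q:=p/(p-2)>1$.
\item[(g$_\infty$)] $g\in C^1([0,\infty))$ is nondecreasing and unbounded, $g(0)=0$, and for every $\eps>0$ there is $C_\eps$ such that $\rho g'(\rho)\le C_\eps(1+g(\rho))^{1+\eps}$ for all $\rho\ge0$.
\end{itemize}
The last inequality limits the irregularity of $g$, but not its growth. It holds for $e^\rho-1$, for $e^{e^\rho}-e$, and for all further iterates.

\subsubsection{Our results}

\begin{definition}
The problem has \emph{property} {\rm(P)} if there are a set $\J\subset\mathbb N$ of density one and a number $\sigma>0$ for which the following holds. For every $\mu>0$ and every sufficiently large $j\in\J$, there is a solution $(u_j,\omega_j)$ of mass $\mu$ with
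\[
\lambda_j-j^{-\sigma}\le\omega_j\le\lambda_j .
\]
\end{definition}

Since $\omega_j\to+\infty$, property (P) gives, for each mass, infinitely many solutions that are distinct modulo constant phases.

\begin{theorem}\label{th1}
Let $N\in\{3,4\}$ and assume {\rm(T$_2$)} and {\rm(g$_p$)}. Then, for every $p>2$ and every $\mu>0$, problem \eqref{eq} has infinitely many solutions, and {\rm(P)} holds. More generally, {\rm(P)} holds under {\rm(T$_s$)} and {\rm(g$_p$)} whenever $N\ge3$ and
\[
\frac Ns-1>q\Big(\frac N2-q\Big)_+ .
\]
\end{theorem}

\begin{theorem}\label{th2}
Let $N\ge3$, $s\ge2$, and assume {\rm(T$_s$)}, {\rm(R$_s$)} and {\rm(g$_p$)}. Then {\rm(P)} holds if
\[
\frac{N+1}s-\frac12>q\Big(\frac N2-q\Big)_+ .
\]
In particular, it holds for every $p>2$ if $s=2$ and $N\le7$, or if $N=3$ and $s\le4$.
\end{theorem}

In dimension three, no bound on the growth of the nonlinearity is needed.

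\begin{theorem}\label{th3}
Assume {\rm(T$_s$)} and {\rm(g$_\infty$)}. If $N=3$, $2\le s<8/3$ and {\rm(R$_s$)} holds, then {\rm(P)} holds. The same is true without {\rm(R$_s$)} if $N\ge3$ and $s<N/(N-1)$.
\end{theorem}

These theorems follow from a spectral criterion. Let $(X,dx)$ be a $\sigma$-finite measure space. Let $H\ge1$ be a self-adjoint operator with compact resolvent on the infinite-dimensional space $L^2(X,\C)$, with form $Q$ and eigenpairs $(\lambda_j,\varphi_j)$. Suppose that, for some $N>0$, $\beta>0$ and $\kappa\ge0$:
\begin{itemize}
\item[(H1)] $\|e^{-tH}f\|_\infty\le\|f\|_\infty$ and $\|e^{-tH}f\|_\infty\le Ct^{-N/2}\|f\|_1$ for $f\in L^2$ and $0<t\le1$;
\item[(H2)] $\lambda_j\le C_0j^{1/\beta}$ for all $j$;
\item[(H3)] for every $\tau\ge1$, $\ \sum_{\tau\le\lambda_i<\tau+1}|\varphi_i(x)|^2\le C\tau^\kappa$ for a.e.\ $x$.
\end{itemize}

\begin{theorem}\label{th4}
Assume {\rm(H1)--(H3)}. Set $(a,b)=(q,q)$ under {\rm(g$_p$)}, and $(a,b)=(2,1)$ under {\rm(g$_\infty$)}. If
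\begin{equation}\label{crit}
\beta>\kappa+1+a\Big(\frac N2-b\Big)_+,
\end{equation}
then problem \eqref{eqabs} has property {\rm(P)}, with $\J$ depending only on $H$ and $\beta$.
\end{theorem}

Such solutions cannot be found by a radial reduction, as the following analogue of the theorem of Wang and Yin \cite{WY} shows.

\begin{proposition}\label{prad}
Let $N=3$, $A=0$, $V=|x|^2$, and assume {\rm(g$_p$)} with $p>6$. There are $c,C>0$ such that every radial solution of \eqref{eq} satisfies
\[
\lambda\ge c\qquad\text{and}\qquad\mu\le C\lambda^{\frac2{p-2}-\frac12}.
\]
In particular, the masses of radial solutions are bounded.
\end{proposition}

\subsubsection{Further comments and remarks}

\begin{remark}
The idea of the proof, for powers, is as follows. We truncate $|u|^{p-2}$ at a height close to $\lambda_j$. A solution with multiplier near $\lambda_j$ that reaches this height has $\int|u|^p\gtrsim\lambda_j^{q-N/2}$, up to an arbitrarily small loss in the exponent. For $p>2^*$ this lower bound tends to zero. On the other hand, Morse theory gives a solution $(u,\omega)$ for which $\int|u|^p\lesssim\lambda_j-\omega$. Moreover, $\lambda_j-\omega$ is at most the displacement of the $j$-th eigenvalue caused by the linearized potential. We show that, for most $j$, this displacement is much smaller than $\lambda_j^{q-N/2}$. Hence the truncation is never reached.
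\end{remark}

\begin{remark}
Pairing Morse index bounds with eigenvalue counting goes back to Bahri and Lions \cite{BL} and Tanaka \cite{Ta}. Wang and Chang \cite{WC} applied it to normalized solutions through a Galerkin scheme, and Lemma \ref{lemex} is a version of their selection of critical points. Truncating a supercritical nonlinearity is also classical; see \cite{Ra}. The new points are the displacement estimate of Lemma \ref{lemshift} and its use to obtain an $L^\infty$ bound. It gives $\lambda_j-\omega_j=O(j^{-\sigma})$, to be compared with $\lambda_j-\omega_j=o(\lambda_j)$ in \cite{WC}.
\end{remark}

\begin{remark}
Condition \eqref{crit} cannot simply be dropped. The radial part of $-\Delta+|x|^2$ on $\R^3$ satisfies {\rm(H1)--(H3)} with $\beta=1$, and Proposition \ref{prad} applies to it. We do not claim that \eqref{crit} is sharp. If $X$ has finite measure, integrating {\rm(H3)} gives $\beta\le\kappa+1$. Thus our method does not settle the supercritical problem on bounded domains, and in particular Soave's question in the ball.
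\end{remark}

\subsubsection{Plan of the paper}

Section \ref{secH} verifies (H1)--(H3) for magnetic operators. Section \ref{secpre} contains the displacement estimate and a bound on level sets. In Section \ref{secmod} we introduce and solve the truncated problems. Theorem \ref{th4} is proved in Section \ref{secabs}, and Theorems \ref{th1}--\ref{th3} in Section \ref{secapp}. Proposition \ref{prad} is proved in Appendix \ref{apprad}.

The letters $c,C$ denote positive constants that may vary from line to line. They never depend on $j$ or on the truncation level.

\section{Spectral estimates for the magnetic Schr\"odinger operator}\label{secH}

We use the following standard facts for $A\in L^2_{\rm loc}$ and $0\le V\in L^1_{\rm loc}$; see \cite{Si,LS} and \cite[Theorem 7.21]{LL}. The form $Q$ is closed, $|\nabla|u||\le|\nabla_Au|$ a.e.\ for $u\in H^1_A$, and
\begin{equation}\label{dia}
|e^{-tH}f|\le e^{t\Delta}|f|\quad\text{a.e., for }f\in L^2,\ t>0.
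\end{equation}

\begin{lemma}\label{lemH}
Under {\rm(T$_s$)}, $H$ has compact resolvent and satisfies {\rm(H1)}, {\rm(H2)} with $\beta=N/2+N/s$, and {\rm(H3)} with $\kappa=N/2$.
\end{lemma}

\begin{proof}
Let $\{u_n\}$ be bounded in $H^1_A$. Then $\nabla u_n=\nabla_Au_n+iAu_n$ is bounded in $L^1_{\rm loc}$, so $\{u_n\}$ is precompact in $L^1_{\rm loc}$. It is also bounded in $L^{2^*}$, because $\{|u_n|\}$ is bounded in $H^1$. Hence it is precompact in $L^2_{\rm loc}$, and in $L^2$ since $V\to+\infty$. So the resolvent is compact. Property (H1) follows from \eqref{dia}.

For large $R$ let $\ell=R^{-s/2}$. The ball $\{|x|<R\}$ contains at least $cR^N\ell^{-N}$ disjoint open cubes of side $\ell$. By (T$_s$), on at least half of them the mean of $V+|A|^2$ is at most $CR^s$. In each of these cubes place a rescaled copy $\psi$ of a fixed smooth bump function. Then $Q(\psi)\le C(\ell^{-2}+R^s)\|\psi\|_2^2\le CR^s\|\psi\|_2^2$. The supports are disjoint, so $\lambda_j\le CR^s$ for $j\le cR^{N+Ns/2}$. This gives (H2).

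Let $W_\tau=\operatorname{span}\{\varphi_i:\tau\le\lambda_i<\tau+1\}$. By duality in this finite-dimensional space, (H3) is equivalent to
\begin{equation}\label{dual}
\|v\|_\infty^2\le C\tau^\kappa\|v\|_2^2\qquad\text{for all }v\in W_\tau .
\end{equation}
Every $v\in W_\tau$ can be written as $v=e^{-H/\tau}w$, with $w\in W_\tau$ and $\|w\|_2\le e^2\|v\|_2$. Interpolation in (H1) gives $\|e^{-tH}w\|_\infty\le Ct^{-N/4}\|w\|_2$. So \eqref{dual} holds with $\kappa=N/2$.
\end{proof}

Under (R$_s$) we improve $\kappa$ by a Morawetz multiplier argument, in the spirit of \cite{PeV,FV}. For the harmonic oscillator, bounds of this kind are known; see \cite{KT}.

\begin{lemma}\label{lemmor}
Let $N\ge3$ and $s\ge2$. Under {\rm(T$_s$)} and {\rm(R$_s$)}, property {\rm(H3)} holds with $\kappa=(N-1)/2-1/s$.
\end{lemma}

\begin{proof}
Let $w\in W_\tau$ with $\|w\|_2=1$, and set $f=(H-\tau)w-V_1w$. Then $w\in H^2_{\rm loc}$ by elliptic regularity, and
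\begin{equation}\label{wb}
-\nabla_A\cdot\nabla_Aw+(V_0-\tau)w=f,\qquad\|f\|_2\le C,\qquad\|\nabla_Aw\|_2^2+\int V_0|w|^2\le C\tau .
\end{equation}
Write $\partial_k^A=\partial_k-iA_k$, so that $[\partial_k^A,\partial_l^A]=-iB_{kl}$. For a real vector field $Z\in C_c^\infty$, integration by parts gives
\begin{equation}\label{mor}
\begin{split}
\Real\int f\,\overline{\Big(Z\cdot\nabla_Aw+\frac12(\dv Z)w\Big)}
&=\sum_{k,l}\int\partial_kZ_l\,\Real\big(\partial_k^Aw\,\overline{\partial_l^Aw}\big)-\frac14\int(\Delta\dv Z)|w|^2\\
&\quad-\frac12\int(Z\cdot\nabla V_0)|w|^2-\sum_{k,l}\int B_{kl}Z_l\operatorname{Im}\big(\bar w\,\partial_k^Aw\big).
\end{split}
\end{equation}
By a cut-off and dominated convergence, using \eqref{wb} and (R$_s$), the identity extends to fields that are bounded together with their first three derivatives.

Fix $y\in\R^N$ and put $r=\tau^{-1/2}$. We take $Z=\nabla\psi$, where $\psi=(r^2+|x-y|^2)^{1/2}$. This function is convex, $|\nabla\psi|\le1$, $0\le\Delta\psi\le N/r$, and
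\[
-\Delta^2\psi=\frac{(N-1)(N-3)}{\psi^3}+\frac{6(N-3)r^2}{\psi^5}+\frac{15r^4}{\psi^7}\ge\frac{15r^4}{\psi^7}.
\]
By (R$_s$), \eqref{wb} and Jensen's inequality,
\[
\int|\nabla V_0||w|^2\le C\tau^{1-1/s},\qquad\big\||B|w\big\|_2\le C\tau^{1/2-1/s}.
\]
The left-hand side of \eqref{mor} is $O(\tau^{1/2})$, and the first term on the right is nonnegative. Since $s\ge2$, we obtain
\[
\int r^4\psi^{-7}|w|^2\le C\tau^{1-1/s},
\]
uniformly in $y$.

Now let $v\in W_\tau$ and write $v=e^{-r^2H}w$ as in Lemma \ref{lemH}, with $w$ no longer normalized. The kernel of $e^{r^2\Delta}$ is at most $Cr^{-N}(r/\psi)^7$. By \eqref{dia} and the Cauchy--Schwarz inequality, for a.e.\ $y$,
\[
|v(y)|^2\le\big(e^{r^2\Delta}|w|^2\big)(y)\le Cr^{3-N}\int r^4\psi^{-7}|w|^2\le C\tau^{\frac{N-1}2-\frac1s}\|v\|_2^2 .
\]
This is \eqref{dual}.
\end{proof}

\section{Preliminaries}\label{secpre}

In Sections \ref{secpre}--\ref{secabs} we assume only (H1)--(H3). For a bounded real function $U$, we denote by $\lambda_j(H-U)$ the $j$-th eigenvalue of $H-U$.

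\subsection{Indices with controlled spacings}

Set
\[
\Lambda_j=C_0j^{1/\beta},\qquad d_j=j^{1/\beta-1}\log j,\qquad
\J=\{j\ge2:\ \lambda_j-\lambda_i\le(j-i)d_j\ \text{ for all }1\le i<j\}.
\]
The next proof is the covering argument of the rising sun lemma.

\begin{lemma}\label{lemJ}
The set $\J$ has density one.
\end{lemma}

\begin{proof}
Let $J$ be a large integer and $d=\min_{J<j\le2J}d_j$, so that $d\ge cJ^{1/\beta-1}\log J$. Let $j_1$ be the largest element of $(J,2J]\setminus\J$, if there is one. Choose $i_1<j_1$ with $\lambda_{j_1}-\lambda_{i_1}>(j_1-i_1)d$. Let $j_2$ be the largest element of $(J,i_1]\setminus\J$, and continue in the same way. The intervals $(i_k,j_k]$ are disjoint and cover the integers in $(J,2J]\setminus\J$. Their total length is at most $\lambda_{2J}/d\le CJ/\log J$. Summing over dyadic blocks proves the lemma.
\end{proof}

\subsection{Displacement of eigenvalues}

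The following estimate uses a counting argument of Birman--Schwinger type. It is uniform in $U$, which matters because $U$ will depend on the unknown solution.

\begin{lemma}\label{lemshift}
Let $j\in\J$ be large, $\Lambda=\Lambda_j$ and $0<\delta\le1/\log\Lambda$. Every measurable $U$ with $0\le U\le\Lambda$ satisfies
\[
\lambda_j-\lambda_j(H-U)\le2\delta+C\,\frac{\Lambda^{\kappa+1-\beta}\log\Lambda}{\delta}\int_{\{U>\delta\}}U\,dx .
\]
\end{lemma}

\begin{proof}
Let $U_1=U\chi_{\{U>\delta\}}$; we may assume that $U_1\in L^1$. For $1\le\tau\le\Lambda$, splitting into unit windows and using (H3) gives
\begin{equation}\label{res}
\sum_{\tau\le\lambda_i\le4\Lambda}\frac{|\varphi_i(x)|^2}{\lambda_i-\tau+\delta}\le C\Lambda^\kappa\sum_{0\le k\le4\Lambda}\frac1{k+\delta}\le\frac{C_1\Lambda^\kappa}\delta
\end{equation}
for a.e.\ $x$. Let $n$ be the integer part of $2C_1\Lambda^\kappa\delta^{-1}\int U_1$. Since $d_j\le C\Lambda^{1-\beta}\log\Lambda$, it is enough to prove that
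\begin{equation}\label{goal}
\lambda_j-\lambda_j(H-U)\le2\delta+nd_j .
\end{equation}
If $n\ge j$, this follows from $\lambda_j-\lambda_j(H-U)\le\Lambda\le jd_j$, which holds for large $j$.

Suppose that $n<j$ and set $\tau=\lambda_{j-n}$. Let $v$ belong to the form domain and be orthogonal to $\varphi_1,\dots,\varphi_{j-n-1}$. Write $v=v_1+v_2$, where $v_1$ is the orthogonal projection of $v$ onto
\[
W=\operatorname{span}\{\varphi_i:\ i\ge j-n,\ \lambda_i\le4\Lambda\}.
\]
We have $Q(v_2)\ge4\Lambda\|v_2\|_2^2$ and $U|v|^2\le\delta|v|^2+2U_1|v_1|^2+2\Lambda|v_2|^2$. Since $\tau\le\Lambda$, it follows that
\begin{equation}\label{split}
Q(v)-\int U|v|^2-(\tau-2\delta)\|v\|_2^2\ \ge\ Q(v_1)-(\tau-\delta)\|v_1\|_2^2-2\int U_1|v_1|^2 .
\end{equation}
Give $W$ the scalar product defined by the positive form $Q-(\tau-\delta)\|\cdot\|_2^2$. With respect to it, the nonnegative form $v_1\mapsto2\int U_1|v_1|^2$ has trace
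\[
2\sum_{\varphi_i\in W}\frac{\int U_1|\varphi_i|^2}{\lambda_i-\tau+\delta}<n+1,
\]
by \eqref{res}. So at most $n$ of its eigenvalues exceed $1$. After imposing at most $n$ further linear conditions on $v$, the right-hand side of \eqref{split} is therefore nonnegative.

We have imposed at most $j-1$ conditions in all. The max-min principle gives $\lambda_j(H-U)\ge\lambda_{j-n}-2\delta$. Since $j\in\J$, this proves \eqref{goal}.
\end{proof}

\subsection{A lower bound for level sets}

\begin{lemma}\label{lemlevel}
Let $u\in\operatorname{dom}(H)\setminus\{0\}$ satisfy $Hu=hu$, where $\|h\|_\infty\le M$ and $M\ge1$. Then $u\in L^\infty$ and, for $0<\eta<1$,
\[
\big|\{|u|>(1-\eta)\|u\|_\infty\}\big|\ge c\,\eta^{1+N/2}M^{-N/2},
\]
where $c$ depends only on the constants in {\rm(H1)}.
\end{lemma}

\begin{proof}
Let $t=\eta/(2M)$ and $Tv=\int_0^te^{-t'H}(hv)\,dt'$. Then $u=e^{-tH}u+Tu$. The operator $T$ has norm at most $\eta/2$ on $L^2$, so $u=\sum_{k\ge0}T^ke^{-tH}u$. By (H1), $e^{-tH}u\in L^\infty$, and $\|Tv\|_\infty\le(\eta/2)\|v\|_\infty$ for $v\in L^2\cap L^\infty$. Hence $L:=\|u\|_\infty$ is finite and
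\[
(1-\eta/2)L\le\|e^{-tH}u\|_\infty .
\]
Let $S=\{|u|>(1-\eta)L\}$. Apply the first bound in (H1) to $u\chi_{X\setminus S}$ and the second to $u\chi_S$. This gives
\[
(1-\eta/2)L\le(1-\eta)L+Ct^{-N/2}L|S|,
\]
so $|S|\ge c\eta t^{N/2}$.
\end{proof}

\section{Modified functionals}\label{secmod}

Fix $\zeta\in C^1([0,\infty))$ with $0\le\zeta'\le1$, $\zeta(t)=t$ on $[0,1]$, and $\zeta'=0$ on $[2,\infty)$. For $K\ge1$ define
\[
\gamma(\rho)=K\zeta\big(g(\rho)/K\big),\qquad\Gamma(\rho)=\int_0^\rho\gamma,\qquad m=\max\{\rho:g(\rho)\le K\}.
\]
Thus $\gamma$ is nondecreasing, $0\le\gamma\le2K$, and $\gamma=g$ on $[0,m]$. We also set
\[
U(\rho)=\gamma(\rho)+2\rho\gamma'(\rho),\qquad\Phi(\rho)=\rho\gamma(\rho)-\Gamma(\rho)=\int_0^\rho t\gamma'(t)\,dt .
\]
The function $U$ extends continuously by $U(0)=0$, and $\Phi$ is nonnegative and nondecreasing. Let $a,b$ be as in Theorem \ref{th4}.

\begin{lemma}\label{lemtr}
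Let $0<\eps<1$. There are $c,C>0$ such that, for all large $K$:
\begin{itemize}
\item[(i)] $0\le U\le CK^{1+\eps}$;
\item[(ii)] if $0<\delta\le1$ and $U(\rho)>\delta$, then $U(\rho)\le CK^\eps\delta^{1-a}\big(\delta\rho+\Phi(\rho)\big)$;
\item[(iii)] with $\eta=cK^{-\eps}\le1/2$, one has $\Phi(\rho)\ge cK^b$ for all $\rho\ge(1-\eta)^2m$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (g$_p$). On $[0,m]$ we have $U=(p-1)g$ and $\Phi=g^q/q$. On $[m,\infty)$ we have $U\le CK$ and $\Phi\ge K^q/q$. This gives (i), and also $U^q\le C\Phi$ everywhere. If $U>\delta$, then $U\le\delta^{1-q}U^q$, which proves (ii). Finally, (iii) follows from $\Phi(m/4)=cK^q$.

Assume (g$_\infty$). Where $g\ge2K$ we have $\gamma'=0$. Elsewhere, $\gamma'\le g'$ and $g\le2\gamma$. Hence
\begin{equation}\label{Ug}
U\le CK^\eps(1+\gamma),
\end{equation}
which gives (i).

Fix $\rho_0\ge1$ with $g(\rho_0)\ge2g(1)+1$, and let $K>2g(\rho_0)$. On $[0,\rho_0]$ we have $U\le C\rho$, because $g\in C^1$ and $g(0)=0$. For $\rho\ge\rho_0$,
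\begin{equation}\label{Pg}
\Phi(\rho)\ge\int_1^\rho\gamma'=\gamma(\rho)-g(1)\ge\frac{1+\gamma(\rho)}2 .
\end{equation}
Together with \eqref{Ug}, these bounds prove (ii) with $a=2$.

Choose $m_-\in(\rho_0,m)$ with $g(m_-)=K/2$. By \eqref{Pg}, $\Phi(m_-)\ge K/4$. Moreover,
\[
\frac K2=\int_{m_-}^mg'\le CK^{1+\eps}\log\frac m{m_-}.
\]
So $m_-\le(1-cK^{-\eps})^2m$ for a small $c>0$, and (iii) holds with $b=1$.
\end{proof}

We now find a constrained critical point of the modified functional
\[
E_K(u)=\frac12Q(u)-\frac12\int_X\Gamma(|u|^2)\,dx
\]
whose multiplier is bounded both from above and from below.

\begin{lemma}\label{lemex}
For all $\mu>0$, $K\ge1$ and $j\ge1$, there are $u\in\operatorname{dom}(H)$ and $\omega\in\R$ such that $\|u\|_2^2=\mu$, $Hu-\omega u=\gamma(|u|^2)u$, and
\begin{equation}\label{two}
\int_X\Phi(|u|^2)\,dx\le\mu(\lambda_j-\omega),\qquad\omega\ge\lambda_j\big(H-U(|u|^2)\big).
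\end{equation}
\end{lemma}

\begin{proof}
The function $z\mapsto\frac12\Gamma(|z|^2)$ is of class $C^2$ on $\C=\R^2$. Its Hessian at $z\ne0$, evaluated on $w$, satisfies
\begin{equation}\label{hess}
0\le\gamma(|z|^2)|w|^2+2\gamma'(|z|^2)(\Real\bar zw)^2\le U(|z|^2)|w|^2,
\end{equation}
and it vanishes at $z=0$. Since $U$ is bounded, $E_K$ is $C^2$ on $Y_n=\operatorname{span}_\C\{\varphi_1,\dots,\varphi_n\}$. Being even, it defines a $C^2$ function on
\[
M_n=\{u\in Y_n:\|u\|_2^2=\mu\}/\{\pm1\}\cong\R P^{2n-1}.
\]

Fix $n>j$. Since $\Gamma\ge0$, we have $2E_K\le\mu\lambda_j$ on $M_j$. The fundamental class of $M_j$ is nonzero in $H_{2j-1}(M_n;\mathbb Z_2)$. So every subset of $M_n$ containing $M_j$ has nontrivial homology in this degree.

Approximate $E_K$ in $C^2(M_n)$ by smooth Morse functions. A regular sublevel set of a Morse function has the homotopy type of a complex with one $k$-cell for each of its critical points of index $k$; see \cite[Theorem 3.5]{Mi}. Hence each approximation has a critical point of index $2j-1$ at a level at most $\mu\lambda_j/2+o(1)$. In the limit we obtain a constrained critical point $u_n\in Y_n$ of $E_K$ with $2E_K(u_n)\le\mu\lambda_j$. Its constrained Hessian is nonpositive on a real subspace $W$ of dimension $2j-1$.

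Let $\omega_n$ be its Lagrange multiplier and put $U_n=U(|u_n|^2)$. Testing the equation with $u_n$ gives
\begin{equation}\label{one}
\mu\omega_n+\int\Phi(|u_n|^2)=2E_K(u_n)\le\mu\lambda_j .
\end{equation}
By \eqref{hess}, $Q(v)-\int U_n|v|^2\le\omega_n\|v\|_2^2$ for $v\in W$. Since $2j-1>2(j-1)$, some nonzero $v\in W$ is orthogonal, for the complex scalar product, to the first $j-1$ eigenfunctions of $H-U_n$. Therefore
\begin{equation}\label{low}
\omega_n\ge\lambda_j(H-U_n)\ge\lambda_j-\sup U .
\end{equation}

Thus $\{\omega_n\}$ is bounded, and $Q(u_n)\le\mu\lambda_j+2K\mu$. Along a subsequence, $\omega_n\to\omega$, and $u_n\to u$ weakly in the form domain, strongly in $L^2$ and almost everywhere. Then $\|u\|_2^2=\mu$, and $\gamma(|u_n|^2)u_n\to\gamma(|u|^2)u$ in $L^2$. Since $\bigcup_nY_n$ is dense in the form domain, $u$ solves the stated equation.

The first inequality in \eqref{two} follows from \eqref{one} and Fatou's lemma. Next, $U_n\to U(|u|^2)$ boundedly and almost everywhere, hence strongly as operators on $L^2$. As $H^{-1}$ is compact, $(U_n-U(|u|^2))H^{-1}\to0$ in norm. This gives norm resolvent convergence, and so $\lambda_j(H-U_n)\to\lambda_j(H-U(|u|^2))$. The second inequality now follows from \eqref{low}.
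\end{proof}

\section{Proof of Theorem \ref{th4}}\label{secabs}

By \eqref{crit}, we can choose $\theta$ with
\[
\Big(\frac N2-b\Big)_+<\theta<\frac{\beta-\kappa-1}a .
\]
We then choose $\eps\in(0,1)$ so small that
\begin{equation}\label{par}
a\theta+\eps<\beta-\kappa-1,\qquad\frac N2-b+\eps\Big(b+1+\frac N2\Big)<\theta .
\end{equation}
Fix $\mu>0$. For large $j\in\J$, set
\[
\Lambda=\Lambda_j,\qquad\delta=\Lambda^{-\theta},\qquad K=\Lambda^{1-\eps}.
\]
Let $(u,\omega)$ be given by Lemma \ref{lemex}, and put $\widetilde U=U(|u|^2)$. By Lemma \ref{lemtr}(i), $0\le\widetilde U\le C\Lambda^{1-\eps^2}\le\Lambda$. By \eqref{two},
\[
0\le\lambda_j-\omega\le\lambda_j-\lambda_j(H-\widetilde U)\le\Lambda .
\]

We first improve this bound. Lemma \ref{lemtr}(ii) and \eqref{two} give
\[
\int_{\{\widetilde U>\delta\}}\widetilde U\,dx\le C\mu\Lambda^\eps\delta^{1-a}(\delta+\lambda_j-\omega).
\]
Inserting this in Lemma \ref{lemshift}, we find
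\[
\lambda_j-\omega\le2\delta+C\mu\,\Lambda^{\kappa+1-\beta+\eps+a\theta}(\log\Lambda)\,(\delta+\lambda_j-\omega).
\]
By the first inequality in \eqref{par}, the coefficient of $\delta+\lambda_j-\omega$ is at most $1/4$ for large $j$. Hence
\begin{equation}\label{small}
0\le\lambda_j-\omega\le3\Lambda^{-\theta},\qquad\int_X\Phi(|u|^2)\,dx\le3\mu\Lambda^{-\theta}.
\end{equation}

We now show that the truncation is not reached. We have $Hu=hu$, where $h=\omega+\gamma(|u|^2)$ satisfies $|h|\le3\Lambda$. By Lemma \ref{lemlevel}, $u$ is bounded. Suppose that $\|u\|_\infty^2>m$, and take $\eta=cK^{-\eps}$ as in Lemma \ref{lemtr}(iii). Then $\Phi(|u|^2)\ge cK^b$ on the set $\{|u|>(1-\eta)\|u\|_\infty\}$. Lemma \ref{lemlevel} therefore gives
\[
\int_X\Phi(|u|^2)\,dx\ge cK^b\eta^{1+N/2}\Lambda^{-N/2}\ge c\,\Lambda^{\,b-\frac N2-\eps(b+1+\frac N2)} .
\]
By the second inequality in \eqref{par}, this contradicts \eqref{small} for large $j$.

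Thus $|u|^2\le m$ almost everywhere, so $\gamma(|u|^2)=g(|u|^2)$ and $(u,\omega)$ solves \eqref{eqabs}. By \eqref{small} and Lemma \ref{lemJ}, property (P) holds with any $\sigma\in(0,\theta/\beta)$. \qed

\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{secapp}

We apply Theorem \ref{th4}. By Lemmas \ref{lemH} and \ref{lemmor}, we may take
\begin{equation}\label{exps}
\beta-\kappa-1=
\begin{cases}
N/s-1&\text{under (T$_s$)},\\
(N+1)/s-1/2&\text{under (T$_s$) and (R$_s$)}.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
The general statement is \eqref{crit} with the first line of \eqref{exps}. For $s=2$ and $N\in\{3,4\}$, we have $N/2-1>0$ and
\[
\frac N2-1-q\Big(\frac N2-q\Big)=(q-1)\Big(q+1-\frac N2\Big)>0
\]
for every $q>1$. So every $p>2$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The general statement is \eqref{crit} with the second line of \eqref{exps}. If $s=2$, then $\beta-\kappa-1=N/2$, while $q(N/2-q)_+\le N^2/16<N/2$ for $N\le7$. If $N=3$ and $s\le4$, then $\beta-\kappa-1\ge1/2$, while $q(3/2-q)_+<1/2$ for $q>1$.
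\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Under (g$_\infty$), condition \eqref{crit} reads $\beta-\kappa-1>N-2$. For $N=3$ and the second line of \eqref{exps}, this means $s<8/3$. For the first line, it means $s<N/(N-1)$.
\end{proof}

\appendix
\section{Radial solutions in the harmonic trap}\label{apprad}

We prove Proposition \ref{prad}. A bounded radial solution is $C^2$ and solves a linear ODE with real coefficients, whose solutions that are regular at the origin form a one-dimensional space. So we may assume that $u=u(r)$ is real, with
\[
u''+\frac2ru'+(\lambda-r^2)u+|u|^{p-2}u=0 .
\]
Since $u\in L^2\cap L^\infty$, comparison shows that $u$ and $u'$ decay exponentially at infinity.

Fix $\nu\in(6/p,1)$ and consider the Pohozaev function
\[
\Pi(r)=r^3\Big(u'^2+(\lambda-r^2)u^2+\frac2p|u|^p\Big)+\nu r^2uu'.
\]
A direct computation gives
\begin{equation}\label{poh}
\Pi'=r^2\Big(-(1-\nu)u'^2+(3-\nu)\lambda u^2-(5-\nu)r^2u^2-\Big(\nu-\frac6p\Big)|u|^p\Big).
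\end{equation}
Integrating over $(0,\infty)$ and using $-\Delta+|x|^2\ge3$, we obtain $\lambda\ge1-\nu$.

Define $r_0>0$ by $3\lambda r_0^2=1-\nu$; then $r_0\le1$. Integration by parts and Young's inequality give
\[
\int_0^rt^2u^2\,dt\le r^3u(r)^2+r^2\int_0^rt^2u'^2\,dt .
\]
So \eqref{poh} implies $\Pi(r)\le3\lambda r^3u(r)^2\le ru(r)^2$ for $r\le r_0$. By the definition of $\Pi$, it follows that $r^2u'^2+r^2|u|^p\le Cu^2$ there. Hence
\begin{equation}\label{core}
|u(r)|+r|u'(r)|\le Cr^{-2/(p-2)}\qquad\text{for }0<r\le r_0 .
\end{equation}
In particular, $\int_0^{r_0}r^2u^2\,dr\le C\lambda^{\frac2{p-2}-\frac32}$.

Now set $w=ru$ and
\[
e(r)=w'^2+(\lambda-r^2)w^2+\frac2pr^{2-p}|w|^p .
\]
Then $e'\le-2rw^2$ and $e(+\infty)=0$. By \eqref{core}, $e(r_0)\le C\lambda^{2/(p-2)}$. For $r_0\le r\le\sqrt{\lambda/2}$ we have $w^2\le2e(r_0)/\lambda$, and moreover $\int_{r_0}^\infty2rw^2\,dr\le e(r_0)$. Splitting the integral at $\sqrt{\lambda/2}$, we get
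\[
\int_{r_0}^\infty w^2\,dr\le C\lambda^{-1/2}e(r_0)\le C\lambda^{\frac2{p-2}-\frac12}.
\]
Adding the two contributions and using $\lambda\ge1-\nu$ gives the stated bound on $\mu$. The exponent is negative for $p>6$, so the masses are bounded. \qed

\end{document}
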